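\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=16cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{set}[thm]{Settings}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Lm}{\mathcal{L}^{\otimes m}}
\newcommand{\YS}{\widetilde Y^S}
\DeclareMathOperator{\Proj}{Proj}
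\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{A short proof of the criterion for associated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Zhang's theorem that a morphism with numerically flat direct images is a fibre bundle associated to the S-universal cover.
For its application to fibrations with nef $-K_{X/Y}-\Delta$, we show that the condition on the boundary can be checked by Riemann--Roch, without a further semi-positivity theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Twisting a fixed variety by a torsor produces a family whose geometric fibre does not vary.
An invariant boundary can be twisted along with it.

\begin{defn}\label{defn: associated}
Let $G$ be an affine group scheme over a field $k$, let $P\to Y$ be a $G$-torsor, and let $W$ be a $G$-scheme.
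Write $P\times^G W$ for the quotient of $P\times W$ by the diagonal action.
Let $\Theta$ be an effective $\bbQ$-Cartier divisor on $W$.
A morphism $(X,\Delta)\to Y$ is the \textbf{$(W,\Theta)$-bundle associated to $P\to Y$} if $X\cong P\times^G W$ over $Y$ and, for all sufficiently divisible $N$, the Cartier divisor $N\Theta$ is $G$-stable and $N\Delta$ corresponds to $P\times^G N\Theta$.
\end{defn}

Over $\bbC$, such bundles govern the structure of varieties with nef anticanonical divisor.
They are detected by means of the numerically flat vector bundles of \cite{DPS94}.
Building on \cite{Cao19,CCM21,Wan22}, Matsumura and Wang give the test in the following form.

\begin{thm}[{\cite[Proposition 2.5 and Remark 2.6]{MW25}}]
Let $f:(X,\Delta)\to Y$ be a flat projective fibration over a compact K\"ahler manifold, let $\calL$ be $f$-very ample, and let $N>0$ be such that $N\Delta$ is integral.
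If $f_*(\Lm)$ and $f_*(\Lm(-N\Delta))$ are numerically flat for all $m>0$, then $f$ is associated to the topological universal cover of $Y$.
\end{thm}

In positive characteristic, isotriviality was deduced from numerical flatness in \cite{PZ26,Eji23} in special situations, for instance over $\overline{\mathbb F}_p$ or over an abelian variety.
Zhang \cite{Zha26} then obtained a criterion for an arbitrary smooth projective base, using Langer's S-fundamental group scheme $\pi_1^S(Y,y)$ and its universal cover $\YS\to Y$.
The purpose of this paper is to simplify the proof of that criterion and of its principal application.

\subsection{Associated bundle criterion}
In Section \ref{subsection: criterion} we prove the main theorem of \cite{Zha26}, stated there as Theorem 1.5.

\begin{thm}[cf. Theorem \ref{thm: main in text}]\label{thm: main}
Over a perfect field $k$ of any characteristic, let $f:(X,\Delta)\to Y$ be a morphism from a projective pair to a smooth projective variety, and let $y\in Y(k)$.
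Suppose that an $f$-ample line bundle $\calL$ satisfies the following.
\begin{enumerate}
\item For all $m>0$, the sheaf $f_*(\Lm)$ is numerically flat.
\item Each irreducible component $D$ of $\Delta$ has a positive multiple $rD$ such that $f_*(\Lm(-rD))$ is numerically flat for all $m>0$.
\end{enumerate}
Then $f$ is the $(X_y,\Delta_y)$-bundle associated to a torsor $P\to Y$ under a linear algebraic quotient $G$ of $\pi_1^S(Y,y)$.
It is also associated to $\YS\to Y$.
\end{thm}

Here is how the two proofs compare.
Zhang passes to a power of $\calL$, forms the Tannakian subcategory generated by $f_*\calL$, and shows that it contains four families of bundles.
These are trivialized one at a time on the corresponding torsor $P$.
To make the trivializations compatible, Zhang proves that $H^0(P,\calO_P)=k$ and deduces by rigidity that a cube of multiplication maps and inclusions commutes.
A projective embedding then shows that the action is diagonal.
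See \cite[Proposition 2.4 and Section 3.1]{Zha26}.
The later argument of Fan and L.~Zhang \cite[Proposition 3.4]{FZ26}, for abelian bases, also shows that certain matrices are constant.

We choose no trivializations.
By its construction, $\YS$ carries a tautological one, which is equivariant and respects all morphisms and tensor products.
It therefore trivializes $\bigoplus f_*(\Lm)$ as an algebra, together with the ideals of the boundary, and it only remains to take $\Proj$.
The subcategory, the computation of $H^0(P,\calO_P)$, the rigidity argument and the check on the action all become unnecessary.

The idea of using $\YS$ is Zhang's.
Its tautological trivialization is standard, and is used for another purpose in \cite[Section 2.2]{BPZ}.
Working with algebras inside a Tannakian category goes back to Deligne \cite[\S 5]{Del89}.
Ejiri \cite{Eji23} argues with the whole section algebra when its graded pieces are trivial bundles.

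\subsection{Fibrations with nef relative anticanonical divisor}
In Section \ref{subsection: boundary} we show that condition (2) is automatic in the case of interest.

\begin{thm}[cf. Theorem \ref{thm: boundary in text}]\label{thm: boundary}
In Theorem \ref{thm: main}, condition \textup{(2)} may be omitted if $f$ is a fibration with normal geometric generic fibre and $-K_{X/Y}-\Delta$ is nef.
\end{thm}

In \cite[Section 3.2]{Zha26}, condition (2) is derived from two semi-positivity theorems, Frobenius-stable sections and the openness of strong $F$-regularity, and characteristic zero is treated separately.
The boundary argument of \cite{FZ26} also rests on semi-positivity.
Our proof compares one coefficient in Riemann--Roch and is the same in all characteristics.
The following corollary recovers \cite[Theorems 1.6 and 1.11]{Zha26}.

\begin{cor}\label{cor: nef}
Let $f:(X,\Delta)\to Y$ be a fibration from a projective pair to a smooth projective variety over a perfect field $k$, with $y\in Y(k)$ and $-K_{X/Y}-\Delta$ nef.
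Assume that either
\begin{enumerate}
\item[(a)] $k$ has characteristic $p>0$, $X$ is Cohen--Macaulay, the Cartier index of $K_{X/Y}+\Delta$ is prime to $p$, and the geometric generic fibre $(X_{\overline\eta},\Delta_{\overline\eta})$ is strongly $F$-regular; or
\item[(b)] $k=\bbC$ and $(X,\Delta)$ is klt.
\end{enumerate}
Then the conclusion of Theorem \ref{thm: main} holds for $f$.
\end{cor}

As in \cite{Zha26}, the line bundle $\calL$ in this corollary is supplied by \cite{Eji23} and \cite{MW25}.
Those results play no role in Theorems \ref{thm: main} and \ref{thm: boundary}.

\subsection*{Notations and conventions}
We follow \cite{Zha26}.
In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\bbQ$-divisor, and $K_X$ and the components of $\Delta$ are $\bbQ$-Cartier.
A fibration satisfies $f_*\calO_X=\calO_Y$.
Linear algebraic groups may be non-reduced, and torsors and quotients are taken in the fpqc topology.
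An effective Weil divisor $B$ is identified with the subscheme defined by $\calO_X(-B)$.

Neither $X_y$ nor $P$ need be reduced, so boundaries are pulled back as $\bbQ$-Cartier divisors.
Section \ref{subsection: example} shows that one cannot work with their reduced components instead.

\section{Preliminaries}

\begin{set}\label{set: base}
From now on $Y$ is a smooth projective variety over a perfect field $k$, and $y\in Y(k)$.
For a sheaf $\calE$ on $Y$ we write $\calE_y:=\calE\otimes k(y)$.
\end{set}

\subsection{Numerical flatness and the S-universal cover}
A vector bundle on $Y$ is \textbf{nef} if, after pullback to any smooth projective curve, all its quotient line bundles have non-negative degree.
It is \textbf{numerically flat} if it and its dual are nef.
This property can be tested over $\overline k$, on curves mapping to $Y$, and after replacing each curve by a finite cover.

Langer \cite[Section 6]{Lan11} shows that the numerically flat bundles form a full abelian subcategory of $\mathrm{Coh}(Y)$, which is neutral Tannakian with fibre functor $\calE\mapsto\calE_y$.
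Its group is by definition $\Pi:=\pi_1^S(Y,y)$.
Thus $\calE\mapsto\calE_y$ is a tensor equivalence onto the category of finite-dimensional representations of $\Pi$.

The \textbf{S-universal cover} $q:\YS\to Y$ is the $\Pi$-torsor that compares this fibre functor with the inclusion into $\mathrm{Coh}(Y)$; see \cite[Theorem 3.2]{DM82} and \cite[Proposition 2.9]{Nor82}.
Its points over a morphism $t:S\to Y$ are the isomorphisms of tensor functors
\[
\varphi=\big(\varphi_\calE:t^*\calE\xrightarrow{\ \sim\ }\calO_S\otimes_k\calE_y\big)_\calE ,
\]
and $g\in\Pi(S)$ acts by $\varphi\mapsto g\circ\varphi$.
The identity defines a point $\tilde y\in\YS(k)$ over $y$.
The universal $\varphi$ is a family of isomorphisms
\begin{equation}\label{eq: theta}
\theta_\calE:q^*\calE\xrightarrow{\ \sim\ }\calO_{\YS}\otimes_k\calE_y,
\qquad (\varphi,e)\longmapsto(\varphi,\varphi_\calE(e)).
\end{equation}
By definition, $\theta$ commutes with all $\calO_Y$-linear maps between numerically flat bundles, respects tensor products and the unit, and is the identity at $\tilde y$.
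It sends $(g\varphi,e)$ to $(g\varphi,g\varphi_\calE(e))$, so it is equivariant for the diagonal action on its target.

\subsection{Section algebras}\label{subsection: Proj}
Let $f:X\to Y$ be a projective morphism of schemes and $\calL$ an $f$-ample line bundle.
The graded $\calO_Y$-algebra
\[
\calR:=\calO_Y\oplus\bigoplus_{m>0}f_*(\Lm)
\]
is of finite type, and $X=\Proj_Y\calR$ with $\calO(m)=\Lm$; see \cite[Tags 0B5T and 0C6J]{Stacks}.
For any $m_0>0$, a closed subscheme $Z\subset X$ is cut out by the graded ideal $\bigoplus_{m\geq m_0}f_*(\calI_Z\otimes\Lm)$.
The formation of $\Proj$ commutes with arbitrary base change.

\section{Criterion for associated fibre bundles}

\begin{set}\label{set: family}
Let $f:X\to Y$ be a projective morphism of schemes, and let $\calL$ be an $f$-ample line bundle such that $f_*(\Lm)$ is numerically flat for every $m>0$.
\end{set}

\subsection{Proof of the criterion}\label{subsection: criterion}

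\begin{prop}\label{prop: trivialization}
The group $\Pi$ acts on $X_y$ through a linear algebraic quotient $G$, and there is an isomorphism of $\YS$-schemes
\[
\Phi:\YS\times_Y X\xrightarrow{\ \sim\ }\YS\times X_y
\]
which is the identity over $\tilde y$ and is equivariant for the diagonal action on the target.
If $Z\subset X$ is a closed subscheme with $f_*(\calI_Z\otimes\Lm)$ numerically flat for all $m\gg0$, then $\Phi(\YS\times_YZ)=\YS\times Z_y$.
\end{prop}

\begin{proof}
Let $\calR$ be the section algebra and put $R:=\calR_y$, so that $X_y=\Proj R$.
The multiplications $\calR_a\otimes\calR_b\to\calR_{a+b}$ are maps of numerically flat bundles.
Hence $\Pi$ acts on $R$ by graded algebra automorphisms, and \eqref{eq: theta} gives an equivariant isomorphism of graded algebras
\[
\theta:q^*\calR\xrightarrow{\ \sim\ }\calO_{\YS}\otimes_kR .
\]
Taking $\Proj$ gives $\Phi$.

The subscheme $Z$ is cut out by a graded ideal $\calJ\subset\calR$ with numerically flat pieces.
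Since $\theta$ commutes with the inclusions $\calJ_m\subset\calR_m$, it carries $q^*\calJ$ onto $\calO_{\YS}\otimes_k\calJ_y$, which cuts out $\YS\times Z_y$.

Finally, $R$ is generated by $V:=R_1\oplus\dots\oplus R_n$ for some $n$.
So $\Pi$ acts on $R$ through its image $G$ in $\GL(V)$.
\end{proof}

Through $\Phi$ we obtain two faithfully flat projections
\[
X\xleftarrow{\ u\ }\YS\times X_y\xrightarrow{\ v\ }X_y ,
\]
and $u$ is a $\Pi$-torsor for the diagonal action.
Call a closed subscheme $Z\subset X$ \textbf{constant} if $u^{-1}Z=v^{-1}T$ for a closed subscheme $T\subset X_y$.
Restricting to $\tilde y$ shows that $T=Z_y$.
Moreover $T$ is $\Pi$-stable because $u^{-1}Z$ is, and so $Z=\YS\times^\Pi Z_y$.

\begin{lem}\label{lem: sum}
If $X$ is a normal variety, then a sum of constant effective Weil divisors is constant.
\end{lem}

\begin{proof}
The ideal of $B+B'$ is the image of $(\calI_B\calI_{B'})^{\vee\vee}\to\calO_X$.
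Products of ideals, duals of coherent sheaves and images commute with the flat pullbacks $u^*$ and $v^*$.
So the same formula on $X_y$ defines the required subscheme $T$.
\end{proof}

\begin{thm}\label{thm: main in text}
In Settings \ref{set: family}, let $(X,\Delta)$ be a pair satisfying condition \textup{(2)} of Theorem \ref{thm: main}.
Then $f$ is the $(X_y,\Delta_y)$-bundle associated to $\YS\to Y$, and also to the $G$-torsor $P:=\YS\times^\Pi G$.
\end{thm}

\begin{proof}
Each $rD$ is constant by Proposition \ref{prop: trivialization}.
For sufficiently divisible $N$, the divisor $N\Delta$ is Cartier and is a sum of copies of the divisors $rD$, so it is constant by Lemma \ref{lem: sum}.
Invertibility of its ideal descends along $v$.
Hence $N\Delta$ restricts to a $\Pi$-stable Cartier divisor $N\Delta_y$ on $X_y$, and
\[
(X,N\Delta)=\YS\times^\Pi(X_y,N\Delta_y)=P\times^G(X_y,N\Delta_y).
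\]
The second equality holds because $\Pi$ acts through $G$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{The boundary via Riemann--Roch}\label{subsection: boundary}
We turn to Theorem \ref{thm: boundary}, keeping Settings \ref{set: family}.
Write $L$ for the divisor class of $\calL$ and of its pullbacks.
It is nef, since $\Lm$ is a quotient of $f^*f_*(\Lm)$ for $m\gg0$.
We first record a converse to Proposition \ref{prop: trivialization}.

\begin{lem}\label{lem: converse}
If $Z\subset X$ is constant, then $f_*(\calI_Z\otimes\Lm)$ is numerically flat for all $m>0$.
\end{lem}

\begin{proof}
This sheaf is the kernel of $\calR_m\to f_*\calO_Z(m)$.
By flat base change, $\theta$ carries its pullback onto $\calO_{\YS}\otimes_kV$, where $V$ is the subrepresentation $\ker(R_m\to H^0(Z_y,\calO(m)))$.
The numerically flat subbundle of $\calR_m$ corresponding to $V$ has the same pullback.
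As $q$ is faithfully flat, the two subsheaves coincide.
\end{proof}

Over a curve, a single intersection number detects constant subvarieties.
This number is the height of the generic fibre, and the estimate below is a familiar one for heights over function fields.

\begin{lem}\label{lem: height}
Assume that $k=\overline k$ and that $Y$ is a curve.
Let $\Gamma\subset X$ be a closed subvariety of dimension $d$ which dominates $Y$ and has geometrically integral generic fibre.
If $L^d\cdot\Gamma=0$, then $\Gamma$ is constant.
\end{lem}

\begin{proof}
For $m\gg0$ the vector bundle $\calQ:=f_*(\Lm|_\Gamma)$ is a quotient of $f_*(\Lm)$, hence is nef.
We claim that $\calQ^\vee$ is nef as well.
Let $C\to Y$ be a finite cover by a smooth curve, and let $\calA$ be a line subbundle of the pullback of $\calQ$.
The morphism $h:\Gamma\times_YC\to C$ is flat with integral generic fibre, so its source is integral.
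By flat base change, $\Lm\otimes h^*\calA^{-1}$ has a non-zero section.
Intersecting its divisor with $L^{d-1}$ gives
\[
0\leq L^{d-1}\cdot\big(mL-h^*c_1(\calA)\big)=-\deg\calA\cdot\big(L^{d-1}\cdot h^{-1}(c)\big),
\]
where $c\in C$ is a closed point.
Since $L$ is ample on fibres, $\deg\calA\leq0$, which proves the claim.

Thus $\calQ$ is numerically flat, and so is the kernel $f_*(\calI_\Gamma\otimes\Lm)$ of $f_*(\Lm)\to\calQ$.
Now apply Proposition \ref{prop: trivialization}.
\end{proof}

We shall use Riemann--Roch for a normal projective variety $W$ of dimension $d+1$ over $\overline k$:
\begin{equation}\label{eq: RR}
\chi(W,\Lm)=\frac{L^{d+1}}{(d+1)!}\,m^{d+1}-\frac{K_W\cdot L^d}{2\cdot d!}\,m^d+O(m^{d-1}).
\end{equation}
This follows from \cite[Theorem 18.3 and Corollary 18.3.1]{Ful98}, because the top two terms $[W]$ and $-\frac12K_W$ of the Todd class can be computed on the smooth locus.
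The leading coefficient is used in \cite[Lemma 3.11]{Zha26}.
It is the second coefficient that controls the boundary.

\begin{thm}\label{thm: boundary in text}
In Settings \ref{set: family}, let $(X,\Delta)$ be a pair and $f$ a fibration with normal geometric generic fibre.
If $-K_{X/Y}-\Delta$ is nef, then some power of $\calL$ satisfies condition \textup{(2)} of Theorem \ref{thm: main}, with $r$ the Cartier index of $D$.
\end{thm}

\begin{proof}
Replace $\calL$ by a power so that, for all $m>0$ and all $D$, neither $\Lm$ nor $\Lm(-rD)$ has higher direct images.
Fix $B=rD$.
Apart from this vanishing, we only use that $B$ is an effective Cartier divisor supported in $\Supp\Delta$, so we may assume $k=\overline k$.

By Proposition \ref{prop: trivialization}, $f$ is flat and each geometric fibre is a base change of $X_y$.
So all geometric fibres are normal varieties, say of dimension $d$.
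By flatness and the vanishing, $f_*(\Lm)$ and $f_*(\Lm(-B))$ are locally free and commute with base change.

Let $C\to Y$ be a morphism from a smooth projective curve of genus $g$.
Then $X_C:=X\times_YC$ is a normal variety, and $X_C\to C$ again satisfies Settings \ref{set: family}, for any base point.
The divisor $K_{X_C/C}$ is the pullback of $K_{X/Y}$, since the two agree on the smooth locus of $X_C\to C$, whose complement has codimension at least two.
As $f_*(\Lm)$ has degree zero on $C$, we have
\[
\chi(X_C,\Lm)=(1-g)\,\chi(X_y,\Lm).
\]
Comparing the coefficients of $m^d$ by \eqref{eq: RR} gives $K_{X_C}\cdot L^d=(2g-2)(L^d\cdot X_y)$, that is,
\[
K_{X_C/C}\cdot L^d=0.
\]

Suppose that the image of $C$ meets the non-empty open set $U:=f(X\setminus\Supp\Delta)$.
Then $\Delta$ pulls back to an effective $\bbQ$-divisor $\Delta_C$, and nefness gives
\[
0\leq L^d\cdot(-K_{X_C/C}-\Delta_C)=-L^d\cdot\Delta_C .
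\]
Since $L$ is nef, it follows that
\begin{equation}\label{eq: height zero}
L^d\cdot\Gamma=0\quad\text{for every irreducible component $\Gamma$ of $\Delta_C$.}
\end{equation}
In particular no $\Gamma$ is a fibre, so $C$ maps entirely into $U$.
Any two closed points of $Y$ lie on an irreducible curve, so $U=Y$.
Thus \eqref{eq: height zero} holds for every $C\to Y$, and every such $\Gamma$ dominates $C$.

It remains to see that $f_*(\Lm(-B))$ is numerically flat on a given $C$.
After replacing $C$ by a finite cover, we may assume that the components of $B_C$ have geometrically integral generic fibres.
They are constant for $X_C\to C$ by \eqref{eq: height zero} and Lemma \ref{lem: height}.
Hence $B_C$ is constant by Lemma \ref{lem: sum}, and Lemma \ref{lem: converse} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: nef}]
Under the hypotheses of the corollary, there is an $f$-ample line bundle $\calL$ with $f_*(\Lm)$ numerically flat for all $m>0$.
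This is \cite[Theorem 4.2]{Eji23} in case (a), and is shown in \cite[proof of Theorem 4.1]{MW25} in case (b).
In both cases the geometric generic fibre is normal.
Apply Theorems \ref{thm: boundary in text} and \ref{thm: main in text}.
\end{proof}

\subsection{Reduced components of the boundary}\label{subsection: example}
This last subsection is not needed for the proofs above.
If $G$ is smooth, as it is in characteristic zero, then both projections from $P\times X_y$ to $X$ and $X_y$ are smooth.
Reduction commutes with smooth pullback, so in Theorem \ref{thm: main} each reduced component $D$ is then constant.
In general this fails, which is why Definition \ref{defn: associated} treats $\Delta$ as a $\bbQ$-divisor.
The passage from $rD$ to $D$ in \cite[Remark 3.3]{Zha26} should be read in the same sense.

\begin{exa}
Let $k=\overline k$ have characteristic $p>0$, and let $C$ be a smooth curve of genus $g\geq2$ in an abelian surface $A$.
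Let $F:A\to A^{(p)}$ be the relative Frobenius and put $Y:=C^{(p)}$.
Consider the flat morphism
\[
\delta:A\times Y\to A^{(p)},\qquad (a,t)\mapsto F(a)-t .
\]
Let $X$ be the blow-up of $A\times Y$ along $\delta^{-1}(0)$, with exceptional divisor $E$ and projection $f:X\to Y$.
If $x,z$ are local coordinates on $A$ with $C=\{z=0\}$, and $t$ is the coordinate on $Y$ induced by $x$, then the centre has ideal $(w,z^p)$ with $w=t-x^p$.
The two charts of $X$ are $z^p=sw$ and $w=s'z^p$.
So $X$ is normal and Gorenstein, and $E=pD$, where $D$ is a $\bbP^1$-bundle over $C$.

Let $S$ be the blow-up of $A^{(p)}$ at $0$, so that $X=(A\times Y)\times_{A^{(p)}}S$, and let $\calL$ be the pullback of an ample line bundle on $S$.
After the finite flat base change $F:C\to Y$, the map $\delta$ becomes $(a,c)\mapsto F(a-c)$.
Hence $X_C\cong C\times(A\times_{A^{(p)}}S)$, with $\calL$ and $E$ pulled back from the second factor.
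So $\calL$ is $f$-ample, and $f_*(\Lm)$ and $f_*(\Lm(-pD))$ become trivial on $C$.
Thus $(X,D)$ satisfies the hypotheses of Theorem \ref{thm: main} with $r=p$.

If the scheme $D$ were associated to $\YS\to Y$, then $f_*\calO_D$ would be associated to a representation of $\Pi$, hence numerically flat.
But $f_*\calO_D=F_*\calO_C$ has degree $(p-1)(g-1)>0$ by Riemann--Roch.
\end{exa}

\end{document}
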